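# Two energy scales for flavour-selective localization in SU(3) lattice fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments on three-flavour fermions show that a coherent coupling Ω between two flavours strengthens Mott localization and suppresses double occupancies of the coupled pair. We prove both effects for the strongly repulsive SU(3) Fermi-Hubbard model at one atom per site, in every dimension d ≥ 2 and uniformly in the volume. They occur on different energy scales. The Mott gap is determined up to an error much smaller than the tunnelling t. On the cubic lattice it grows by at least 0.87t and saturates by Ω = 3t. The doublons of the coupled pair disappear exactly, and much earlier, at a threshold of order t²/U.

Strong repulsion can stop lattice fermions from moving and open a gap for charge excitations [1]. When the particles have several internal states, lifting their degeneracy can make this localization depend on the state, as in orbital-selective Mott systems [2].

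Following a proposal of Del Re and Capone [3], Tusi *et al.* [4] studied this physics in Raman-coupled ¹⁷³Yb. They reported two signatures: an overall enhancement of localization, and a decreasing share γ(12) of doublons formed by the coupled flavours. Their interpretation rests on dynamical mean-field theory (DMFT) and one-dimensional numerics. More recent DMFT work finds complete polarization of a coupled pair in the SU(4) model [5]. Both mechanisms have precedents in solids. Gunnarsson, Koch and Martin argued that orbital degeneracy reduces the Mott gap by enhancing hopping [6]. Manini *et al.* found that the splitting needed to polarize a two-band insulator scales as 1/U [7].

Rigorous results in more than one dimension are very recent. Grover proved that the half-filled SU(2) model has a gap of at least $2\sqrt{(U/2-zt)^2-2z^2t^2}$ for $U>2(1+\sqrt2)zt$, with z the coordination number [8]. That argument bounds each hop of a doublon by its norm. With three flavours the hopping amplitude depends on the surrounding flavours, and this dependence produces the effect of Ω.

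In this work we establish both signatures for the full lattice model, with no assumption on magnetic order. We extend the expansion of Refs. [8,9] and resum it around a single doublon, which gives matching upper and lower bounds on the gap. We also show that flavour selectivity becomes complete at a finite threshold.

The Hamiltonian is that of Ref. [4] without the trap,

$$
H=-t\sum_{\langle ij\rangle,\alpha}\big(c^\dagger_{\alpha i}c_{\alpha j}+{\rm h.c.}\big)+\frac U2\sum_i n_i(n_i-1)+\frac\Omega2\sum_i\big(c^\dagger_{1i}c_{2i}+{\rm h.c.}\big),\tag{1}
$$

with α = 1, 2, 3 and Ω ≥ 0. The lattice Λ is periodic and hypercubic, with d ≥ 2, z = 2d and $V=\ell^d$ sites, where ℓ is a multiple of 6. As in the experiment, the uncoupled population is fixed, $N_3=V/3$.

Let |+⟩ and |−⟩ be the lower and upper dressed states. The last term of Eq. (1) equals $\Omega N_- -\Omega(N-N_3)/2$. We drop the second part, which affects neither the eigenstates nor the gap. A |12⟩ doublon is the same state as a |+−⟩ doublon. Below, C, c > 0 and the constants in O(·) depend only on d, unless a subscript indicates otherwise.

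We first consider the strength of localization. Let E(N) be the ground energy with N atoms, and let Δ = E(V+1) + E(V−1) − 2E(V) be the Mott gap. Let −tε(Ω/t) be the lowest energy of one doublon at U = ∞. It consists of the kinetic energy plus a cost Ω for each |−⟩ atom, minimized over all flavour backgrounds (Sec. S.IV).

**Theorem 1.** *Let $U\ge Ct$, $\ell\ge C(U/t)^{1/(d+2)}$ and $\eta=t\,(t/U)^{2/(d+2)}$. For all Ω ≥ 0,*

$$
E(V+1)-E(V)=U-t\,\varepsilon(\Omega/t)+O(\eta),\qquad E(V-1)-E(V)=-zt+O(\eta).\tag{2}
$$

*Hence $\Delta=U-zt-t\varepsilon(\Omega/t)+O(\eta)$. The function ε is continuous, convex and nonincreasing, with*

$$
\varepsilon(0)\ge\tfrac12\big(z+\sqrt{z^2+4z}\big),\qquad \varepsilon(\omega)=z\quad\text{when }\omega(1+\omega)\ge2z.\tag{3}
$$

By convexity, ε decreases strictly until it reaches the two-flavour value z [10]. On the cubic lattice,

$$
\Delta(\Omega)-\Delta(0)\ge(\sqrt{15}-3)\,t-O(\eta)\qquad\text{for }\Omega\ge3t .\tag{4}
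$$

The enhancement is thus a finite fraction of the bandwidth, even as U → ∞.

We now turn to the flavour content of the doublons. Let $N_d$ be the mean number of atoms on doubly occupied sites, and let $\gamma(12)=N_d(12)/N_d$ be the fraction in the |12⟩ channel.

**Theorem 2.** *Fix δ > 0 and let $U\ge C_\delta t$. For every ℓ, every ground state with N = V has $cVt^2/U^2\le N_d\le CVt^2/U^2$, and*

$$
\gamma(12)=0\quad\text{if }\ \Omega\ge(4z+\delta)\frac{t^2}{U},\qquad\quad \gamma(12)\ge c_\delta>0\quad\text{if }\ \Omega\le(z-3-\delta)\frac{t^2}{U}.\tag{5}
$$

*In the first case $N_-=0$.*

On the cubic lattice the threshold therefore lies asymptotically between 3t²/U and 24t²/U. At U = 0 in a large lattice, emptying |−⟩ requires Ω > zt, because the |+⟩ band is then two-thirds full. Interactions lower the threshold by a factor of order U/t. This proves, in quantitative form, the statement of Ref. [4] that the selectivity is driven by correlations.

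The two theorems together reveal an intermediate regime, t²/U ≪ Ω ≪ t. There the insulator contains no |−⟩ atom, but the ground state with one extra atom contains at least one. Otherwise its addition energy would stay constant as Ω increases, contradicting Eqs. (2) and (3). The virtual doublons of the insulator are thus fully selective, while a real doublon still recruits the third flavour in order to move.

These results concern homogeneous ground states at large U/t, and the constants are not optimized. They do not cover the trap, the temperature or the value U = 2.6zt of Ref. [4]. They do give two distinct predictions for deeper lattices: the threshold for γ(12) in the undoped insulator falls as t²/U, while the gap keeps changing up to Ω of order t.

## Supplementary Material

### S.I. Local estimates

Set $q_i=n_i-1$ and $Q=\sum_iq_i$. A site with $q_i\ne0$ is a *defect*, and $\bar P_i$ is the projector on this event. An atom on a singly occupied site is *lone*, and $L_{i\alpha}$ projects on a lone α atom at i. Write

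$$
H=K+\frac U2Q,\qquad K=T+\frac U2\sum_iq_i^2+\Omega N_-,\qquad T=\sum_bT_b .
$$

The hopping on a bond b obeys $\|T_b\|\le3t$. We write $T_i$ for the sum over the bonds at i.

For X ⊆ Λ and 0 ≤ M ≤ |X|, let $\mathcal E_X(M)$ be the ground energy of K on X with $N_3=M$ and $N_\pm$ unconstrained. We write $\mathcal E$ when X and M are understood. The default is X = Λ and M = V/3.

**Lemma 1.** *Allow the on-site energy $Uq_i^2/2$ to be replaced by any $v_i(q_i)$ with $v_i(0)=0$ and $v_i(q)\ge a|q|$, where a ≥ U/4. If the projector P fixes nonzero charges on a set S, then*

$$
PKP\ge\Big(\mathcal E+\sum_{i\in S}v_i(q_i)\Big)P.\tag{S.1}
$$

*Every ground state ψ satisfies $\|\bar P_i\psi\|\le Ct/U$.*

*Proof.* Hops touching S drop out of PKP. Its eigenvectors can therefore be chosen as products of a dressed occupation state on S and a state outside S. In such a product, replace the content of each site of S by one atom: a 3 if the site contained a 3, and a + otherwise. This keeps $N_3$, does not raise $N_-$, and removes the energy $\sum_Sv_i$. Hops touching S have zero mean in the new state, so the variational principle gives (S.1).

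For S = {i}, the eigenvalue equation reads $P(K-\mathcal E)P\psi=-PT_i(1-P)\psi$. Hence $a\|P\psi\|\le3zt$. ∎

### S.II. Imaginary-time expansion

In this section K includes a term νQ with 0 ≤ ν ≤ zt, and a = U/2 − zt. The regrouping (S.2) follows Refs. [8,9]. We use clusters in place of single lines to accommodate triple occupancies.

Expand $e^{-\beta K}$ in powers of T, and insert projectors on all the $n_i$ between successive hops. The series converges absolutely, and each term is a *history*. A *segment* is a maximal time interval during which one site has a constant nonzero charge. Every hop begins or ends a segment at each of its two sites. Join segments that share a hop, and call the connected components *clusters*. A cluster Γ has a time-independent charge Q(Γ) and a size $g(\tau)=\sum_{i\in\Gamma(\tau)}|q_i|$.

The histories containing Γ are obtained by adding arbitrary hops that avoid the sites Γ(τ). Their sum W(Γ) is, up to sign, a time-ordered product. Its factors are the r projected hops of Γ and propagators $Pe^{-\tau PKP}$, where P fixes the current charges of Γ. The total charge of a history is the sum of its cluster charges. Together with (S.1), this gives

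$$
Qe^{-\beta K}=\sum_\Gamma Q(\Gamma)W(\Gamma),\qquad \|W(\Gamma)\|\le(3t)^r\exp\Big(-\beta\mathcal E-a\int g\,d\tau\Big).\tag{S.2}
$$

Sums over clusters include integrals over the hopping times.

To count connected sets of r hops, fix the position and time of one hop. Choose a spanning tree rooted there, whose edges are segments. At most four segments meet at a hop, so there are at most $16^r$ tree shapes. Each hop has at most 2z choices of directed bond and 9 choices of occupations. Each tree edge carries an integral over its length, and the total length is at most ∫g. Therefore

$$
\sum(3t)^r\,e^{-\frac a4\int g}\le(Ct)^r(a/4)^{1-r}.\tag{S.3}
$$

For U ≥ Ct this is summable over r. In particular, the clusters with $g\ge g_0$ at all times have total norm at most

$$
C|X|(1+\beta t)\,e^{-\beta(\mathcal E+3ag_0/4)}.\tag{S.4}
$$

**Lemma 2.** *For U ≥ Ct and any X and M, every ground state has Q = 0. In particular, $\mathcal E$ does not depend on ν.*

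*Proof.* A charged cluster has g ≥ 1 at all times, and |Q(Γ)| ≤ 2|X|. Insert (S.4) with $g_0=1$ into (S.2) and let β → ∞. Every state with Q ≠ 0 has energy at least $\mathcal E+3a/4$. ∎

We next define the Hamiltonian $K_p$ of one *marked* doublon. It acts on the direct sum over i ∈ Λ of the subspaces $q_i=1$. Its diagonal blocks are the operators PKP with S = {i}. The block from i to a neighbour j is the part of T that takes $(q_i,q_j)=(1,0)$ to (0,1). Define $K_h$ in the same way for a marked hole. Let $\mathcal E+\lambda_p$ and $\mathcal E+\lambda_h$ be their lowest eigenvalues.

**Lemma 3.** *On Λ, every state with Q = ±1 has energy at least $\mathcal E+\theta-Ct^2/U$, where $\theta=\min(\lambda_p,\lambda_h,U/2)$.*

*Proof.* Note that θ ≤ 3a/2. By (S.4), clusters with g ≥ 2 at all times decay at least as fast as $e^{-\beta(\mathcal E+\theta)}$, up to a polynomial factor. Every other charged cluster has charge ±1 and odd g. We treat charge +1, the other case being identical.

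Divide time into *free stretches*, where g = 1, and *excursions*, the maximal intervals where g ≥ 3. Each excursion is connected. Indeed, a component attached to no adjacent free stretch would be a separate cluster, and charge conservation connects the incoming doublon to the outgoing one. Conversely, every alternating sequence of free stretches and connected excursions is a cluster. The sum over clusters therefore factorizes.

Free stretches of duration τ sum to $e^{-\tau K_p}$, of norm at most $e^{-(\mathcal E+\theta)\tau}$. Interior excursions of duration s sum to an operator Σ(s) on the marked space. They contain at least two hops, and they satisfy $\theta s-a\int g\le-\frac a4\int g$.

The bound on the block of Σ(s) from i to j depends only on j − i. By the Schur test, ‖Σ(s)‖ is at most the sum of these bounds over j, which is a sum over excursions modulo translations. Thus (S.3) gives

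$$
\sigma:=\int_0^\infty e^{(\mathcal E+\theta)s}\|\Sigma(s)\|\,ds\le\sum_{r\ge2}(Ct)^r(a/4)^{1-r}\le C\frac{t^2}{U}.
$$

Sequences of total duration τ with k interior excursions contribute at most $e^{-(\mathcal E+\theta)\tau}(\sigma\tau)^k/k!$. Excursions touching time 0 or β are bounded by (S.3) in the same way, at the price of a factor polynomial in V and β. Altogether,

$$
\|Qe^{-\beta K}\|\le{\rm poly}(V,\beta)\,e^{-\beta(\mathcal E+\theta-\sigma)}.
$$

Letting β → ∞ at fixed V proves the lemma. ∎

### S.III. Removal of a cube

Now set ν = 0. Let B be a cube of side R ≤ ℓ/4, let X = Λ∖B, and let ∂B be the sites of X adjacent to B. Define

$$
K'_X=K_X-\frac U8\sum_{i\in\partial B}q_i^2 .
$$

**Lemma 4.** *For 0 ≤ m ≤ |B|, the ground energies of both $K_X$ and $K'_X$ at $N_3=V/3-m$ equal $\mathcal E+O(R^dt^2/U)$.*

*Proof.* Testing $K_X$ on the ground state of $K'_X$ and using Lemma 1 shows that the two energies differ by $O(R^dt^2/U)$. Filling B with m lone 3 atoms and |B| − m lone + atoms gives $\mathcal E\le\mathcal E_X(V/3-m)$.

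For the converse, note that $T_b$ vanishes between states with no defect on b = ⟨ij⟩. In any normalized state, therefore, $\langle T_b\rangle\ge-9t\langle q_i^2+q_j^2\rangle^{1/2}$. This implies

$$
T_b\ge-\frac U{8z}(q_i^2+q_j^2)-C\frac{t^2}U.\tag{S.5}
$$

Applying (S.5) to all bonds touching B gives $K\ge K'_X-CR^dt^2/U$. Hence $\mathcal E_X(V/3-m)\le\mathcal E+CR^dt^2/U$ for at least one m.

It remains to show that $\mathcal E_X(M\pm1)\le\mathcal E_X(M)+Ct^2/U$ for 1/5 ≤ M/|X| ≤ 2/5, a range that includes all the values needed. Let ψ be a ground state at M. Let A turn a lone α atom at i into a + or a 3. This does not raise $N_-$, and $A^\dagger T_iA=0$. Hence

$$
\langle A^\dagger[K_X,A]\rangle\le-\langle L_{i\alpha}T_i\rangle\le3zt\,\|\bar P_i\psi\|\le Ct^2/U.
$$

By Lemma 1, some site holds a lone 3 with probability at least 1/10. Likewise, some site holds a lone +, or some site a lone −, with probability at least 1/10. The corresponding vectors Aψ are the required trial states. ∎

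### S.IV. Kinetic energy of a doublon

Consider all states of |B| + 1 atoms in a cube B of side R, with open boundaries and no empty site. They contain exactly one doublon. Let h be the compression of $T/t+\omega N_-$ to this space, and let $-\varepsilon_R(\omega)$ be its lowest eigenvalue.

The function $\varepsilon_R$ is continuous, convex and nonincreasing in ω, and it is at most 3z. It is nondecreasing in R, as one sees by padding with + atoms. Define $\varepsilon=\lim_R\varepsilon_R$.

We use the IMS localization formula [11]. Let f be a normalized product of sine half-waves supported on a cube of side R, and let $f_u(i)=f(i-u)$. For neighbouring sites,

$$
1-\sum_uf_u(i)f_u(j)=\tfrac12\sum_u\big(f_u(i)-f_u(j)\big)^2\le C/R^2 .
$$

If $f_u$ acts on the position of the doublon, it follows that

$$
\Big\|h-\sum_uf_uhf_u\Big\|\le C/R^2,\qquad\Big\|K_p-\sum_uf_uK_pf_u\Big\|\le Ct/R^2.\tag{S.6}
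$$

Apply the first bound in an arbitrarily large cube. Flavours outside the support of $f_u$ are frozen and contribute a nonnegative energy. Hence

$$
\varepsilon_R\le\varepsilon\le\varepsilon_R+C/R^2,\tag{S.7}
$$

and ε inherits the stated properties of $\varepsilon_R$. A 3 atom moving on a background of + atoms shows that ε ≥ z.

*Symmetric point.* Let χ be the Néel state of + and − atoms. Let $\phi_0=\sum_if(i)c^\dagger_{3i}\chi$, with f a sine profile vanishing on the boundary of B. At ω = 0 its energy is $-z+O(R^{-2})$.

The background atom of the doublon can also hop, to any of its z neighbours, leaving a lone 3 next to a |+−⟩ doublon. The states reached are mutually orthogonal. So $h\phi_0$ has a component $-\sqrt z\,\phi_1$ of this type, with $\phi_1$ normalized. A further hop moves the doublon onto the sublattice of the 3 atom, so $\langle\phi_1|h|\phi_1\rangle=0$. The lowest eigenvalue of

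$$
\begin{pmatrix}-z&-\sqrt z\\-\sqrt z&0\end{pmatrix}
$$

gives the first part of Eq. (3).

*Saturation.* Consider a bond holding the doublon and a lone atom. If two of the three atoms share a flavour, hopping connects two states with amplitude of modulus 1. Its energy is then at least −1 times the probability of these states.

If all three flavours differ, label each state by the doublon position and the flavour of the lone atom. A hop connects each label to the other two, with modulus 1. For amplitudes x, y on labels α, α′, use

$$
2|xy|\le\frac{w_{\alpha'}}{w_\alpha}|x|^2+\frac{w_\alpha}{w_{\alpha'}}|y|^2,\qquad w_-=\frac\omega z,\quad w_+=w_3=1 .
$$

This bounds the bond energy below by a diagonal operator. Its value is −(1 + ω/z) if the − atom is in the doublon, and −2z/ω if the − atom is lone. When ω(1+ω) ≥ 2z, the latter is at least −(1+ω).

Summing over the at most z bonds at the doublon bounds the hopping below by $-z-\omega N_-$. Thus h ≥ −z, which completes Eq. (3).

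### S.V. Calculation of the Mott gap

Take $R=\lceil(U/t)^{1/(d+2)}\rceil$. Then $t/R^2$, $R^dt^2/U$ and $t^2/U$ are all O(η).

*Upper bounds.* Put the minimizer of h in B, choosing it with a definite number m of 3 atoms. On X, take a ground state with $N_3=V/3-m$. It has Q = 0 by Lemma 2. Bonds between B and X have zero mean in the product. By Lemma 4 and (S.7), the mean of K is $\mathcal E+U/2-t\varepsilon+O(\eta)$.

One hole in a cube of + atoms similarly gives a state with Q = −1 and mean $\mathcal E+U/2-zt+O(\eta)$.

*Lower bounds.* The off-diagonal blocks of $K_h$ have norm t, and those of $K_p$ have norm at most 3t. By (S.1),

$$
\lambda_h\ge U/2-\nu-zt,\qquad\lambda_p\ge U/2+\nu-3zt.\tag{S.8}
$$

Choose ν = zt, so that θ ≥ U/2 − 2zt. Apply Lemma 3 and then remove the term νQ. In the sector Q = −1 this gives $K\ge\mathcal E+U/2-zt-O(\eta)$.

For Q = +1 choose ν = 0. We need a sharper bound on $\lambda_p$. By (S.6), we may confine the mark to a cube B at a cost O(η). In the block with the mark at i, apply (S.5) to every remaining bond that touches B. Up to O(η), the result is $K'_X$ plus the commuting operator

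$$
(\text{hopping of the mark in }B)+\frac U2+\Omega N_-(B)+\frac{3U}8\sum_{j\in B\setminus\{i\}}q_j^2 .
$$

This operator conserves $N_3(B)$ and the unmarked defects in B. Without unmarked defects it equals U/2 + th, which is at least U/2 − tε. With any unmarked defect it is at least U/2 + 3U/8 − 3zt ≥ U/2.

Lemma 4 now gives $\lambda_p\ge U/2-t\varepsilon-O(\eta)$. Since ε ≥ z, (S.8) gives the same lower bound for θ. By Lemma 3, $K\ge\mathcal E+U/2-t\varepsilon-O(\eta)$ in the sector Q = +1.

Adding UQ/2 to these matching bounds proves Theorem 1. ∎

### S.VI. Vanishing of |12⟩ double occupancies

Let ψ be a ground state with N = V. By Lemma 2 it also minimizes K over all values of $N_\pm$, so Lemma 1 applies.

We first bound the weight of defects near a − atom. Let P project on a − atom at k together with a given nonzero charge at j, where k = j is allowed. By (S.1), $P(K-\mathcal E)P\ge(U/2)P$. Only bonds touching j or k contribute to PK(1−P)ψ, and each requires a − atom on k or on one of its neighbours. Hence

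$$
\|n_{-,k}\bar P_j\psi\|^2\le C\frac{t^2}{U^2}\sum_{|k'-k|\le1}\langle n_{-,k'}\rangle.\tag{S.9}
$$

Let $\rho_b^2$ be the mean number of − atoms within distance 2 of the bond b, so that $\sum_b\rho_b^2\le C\langle N_-\rangle$. By (S.9), a component of ψ with both a − atom and a defect within distance 1 of b has norm at most $C(t/U)\rho_b$. Also, $\sum_i\langle L_{i-}\rangle\ge(1-Ct^2/U^2)\langle N_-\rangle$.

Let $A_i$ turn a lone − at i into a +. It preserves $N_3$, so

$$
0\le\langle A_i^\dagger[K,A_i]\rangle=-\Omega\langle L_{i-}\rangle-\langle L_{i-}T_i\rangle .
$$

Summing over i,

$$
\Omega\sum_i\langle L_{i-}\rangle\le-\sum_{b=\langle ij\rangle}\langle(L_{i-}+L_{j-})T_b\rangle.\tag{S.10}
$$

Let $I_b$ project on two lone atoms on b, exactly one of which is a −. Let $J_b$ project on a doublon containing a − at one end of b and a hole at the other. Then $\|I_bT_bJ_b\|=2t$.

In $\langle L_{i-}T_b\rangle$, the part where j is a defect after the hop has a defect and a − atom on b in both bra and ket. It is therefore $O(t^3\rho_b^2/U^2)$. The same holds with i and j exchanged. The rest of the bond term in (S.10) is $-\langle I_bT_bJ_b\rangle$, so this term is at most

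$$
2t\,\|I_b\psi\|\,\|J_b\psi\|+Ct^3\rho_b^2/U^2 .
$$

No single hop connects the occupations (2,0) and (0,2). Thus (S.1) gives $J_b(K-\mathcal E)J_b\ge UJ_b$. In $J_bK(1-J_b)\psi$, the bond b contributes $J_bT_bI_b\psi$. Every adjacent bond leaves one defect of b untouched and requires a nearby − atom. Hence

$$
U\|J_b\psi\|\le2t\|I_b\psi\|+Ct^2\rho_b/U .
$$

Finally, $\|I_b\psi\|\le\rho_b$ and $\sum_b\langle I_b\rangle\le z\langle N_-\rangle$. Inserting these bounds in (S.10) gives

$$
\Omega\langle N_-\rangle\le\frac{4zt^2}U\Big(1+C\frac tU\Big)\langle N_-\rangle .
$$

For Ω ≥ (4z+δ)t²/U and $U\ge C_\delta t$, this forces $N_-\psi=0$. There are then no |12⟩ doublons.

### S.VII. Double occupancies at weak Raman coupling

Let $\Pi_b$ project on two lone atoms on b in an antisymmetric flavour state. It splits as $\Pi_b^{+-}+\Pi_b^{+3}+\Pi_b^{-3}$.

*From antisymmetric pairs to doublons.* Fix a pair of dressed flavours, and let Π be its part of $\Pi_b$. Let Φ project on a doublon of that pair at one end of b and a hole at the other. Set $F=\Phi T_b\Pi$, which has norm 2t.

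In $\langle[K,F]\rangle=0$, the on-site terms give U⟨F⟩, and $T_bF=4t^2\Pi$. Every other term has a defect in the bra and is $O(t^3/U)$ by Lemma 1. Since |⟨F⟩| ≤ 2t‖Φψ‖,

$$
\|\Phi\psi\|\ge\frac{2t}U\langle\Pi\rangle-C\frac{t^2}{U^2}.
$$

Sum over bonds and apply Cauchy–Schwarz. If $\sum_b\langle\Pi\rangle\ge\kappa V$ and $U\ge Ct/\kappa$, the mean number of doublons of this pair is at least

$$
c\,\kappa^2\,Vt^2/U^2.\tag{S.11}
$$

*Superexchange energy.* We use the second-order Schrieffer–Wolff transformation [12]. Let $G=U^{-1}\sum(F-F^\dagger)$, summed over bonds and flavour pairs. It commutes with N, $N_3$ and $N_-$. Taylor's formula, with the remainder bounded by nested commutators of local terms, gives

$$
e^GKe^{-G}=\frac U2\sum_iq_i^2+\Omega N_-+T'+K^{(2)}+O(Vt^3/U^2).
$$

Here T′ contains only hops with a defect on the bond both before and after the hop. The operator $K^{(2)}$ is a sum of local terms of size t²/U. Compressing each to the states without defects on its support gives $-(4t^2/U)\sum_b\Pi_b$.

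Conjugation by $e^G$ changes local operators by O(t/U). Hence $e^G\psi$ has defect amplitude O(t/U) at every site, by Lemma 1. For any state χ without defects and with $N_3=V/3$, we obtain

$$
-\frac{4t^2}U\sum_b\langle\Pi_b\rangle_\psi-C\frac{Vt^3}{U^2}\le\mathcal E\le-\frac{4t^2}U\sum_b\langle\Pi_b\rangle_\chi+\Omega\langle N_-\rangle_\chi+C\frac{Vt^3}{U^2}.\tag{S.12}
$$

Let $s_*$ be the maximum of $\sum_b\langle\Pi_b\rangle_\chi$ over such states with $N_-=0$. Placing all 3 atoms on one sublattice shows that $s_*\ge zV/6$. By (S.12), some flavour pair has weight at least cV in ψ. Then (S.11) gives $N_d\ge cVt^2/U^2$ for every Ω. The upper bound on $N_d$ follows from Lemma 1.

*Pairs containing a 3.* Let u(Y) be the norm of the component of ψ in which the 3 atoms occupy the set Y. Let $Y^b$ be Y with the two ends of b exchanged. By Cauchy–Schwarz,

$$
\langle\Pi_b^{+3}+\Pi_b^{-3}\rangle_\psi\le\tfrac12\sum_{Y:\,|Y\cap b|=1}\big[u(Y)^2+u(Y)u(Y^b)\big].
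$$

The right side is the mean of $\Pi_b$ in the (+,3) state with amplitudes $(-1)^{|Y\cap\text{even sites}|}u(Y)$. Therefore

$$
\sum_b\langle\Pi_b^{+3}+\Pi_b^{-3}\rangle_\psi\le s_*.\tag{S.13}
$$

*A three-flavour trial state.* Take a state attaining $s_*$. Replace |+⟩ by cos φ |+⟩ ± sin φ |−⟩, with opposite signs on the two sublattices. This gives $\langle N_-\rangle=(2V/3)\sin^2\varphi$.

Let $\mathcal P_b=1-2\Pi_b$ be the flavour exchange. Before the rotation, write $\langle\mathcal P_b\rangle=p_{++}+p_{33}+x$, where the first two terms are the probabilities of equal flavours. The rotation turns this into $p_{++}\cos^22\varphi+p_{33}+x\cos2\varphi$. The change is

$$
-2\varphi^2\big(\langle\mathcal P_b\rangle+p_{++}-p_{33}\big)+O(\varphi^4).
$$

The populations fix $\sum_b(p_{++}-p_{33})=zV/6$. For two flavours, addition of angular momenta gives Anderson's bound $\sum_{b\ni i}\mathcal P_b\ge-1$ [13], so $\sum_b\langle\mathcal P_b\rangle\ge-V/2$. The rotated state therefore has

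$$
\sum_b\langle\Pi_b\rangle\ge s_*+V\Big[\frac{z-3}6\varphi^2-C\varphi^4\Big].
$$

Use it as χ in (S.12) and subtract (S.13):

$$
\frac1V\sum_b\langle\Pi_b^{+-}\rangle_\psi\ge\frac{\varphi^2}6\Big(z-3-\frac{\Omega U}{t^2}\Big)-C\varphi^4-C\frac tU .
$$

If Ω ≤ (z−3−δ)t²/U, choose φ² = cδ with c small. For $U\ge C_\delta t$, the right side is at least a constant times δ². Then (S.11) and the upper bound on $N_d$ give $\gamma(12)\ge c_\delta$. This completes the proof of Theorem 2. ∎
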